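# A short proof of Namikawa's theorem on Q-factorial terminalizations of toric hyperkähler varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namikawa proved that every affine toric hyperkähler variety has a presentation whose generic GIT quotients are Q-factorial terminalizations. We give a short, elementary proof. The change of presentation is induced by a single linear symplectic embedding. The terminalization is covered by explicit finite quotients of a vector space, whose terminality follows at once from the Reid–Tai criterion.

## 1. Introduction

### Setting

We work over $\mathbb C$. Fix an exact sequence
$$0\to\mathbb Z^r\xrightarrow{\,B\,}\mathbb Z^n\xrightarrow{\,A\,}\mathbb Z^d\to0 .$$
Let $a_1,\dots,a_n$ be the columns of $A$. Let $b_1,\dots,b_n$ be the rows of $B$, viewed as linear forms on $\mathbb Z^r$. As in [N1], we assume that every $b_i$ is nonzero. The matrix $A$ embeds $(\mathbb C^*)^d$ in $(\mathbb C^*)^n$ as the subtorus
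$$K=\Big\{t\in(\mathbb C^*)^n:\ \prod_i t_i^{\,b_i(\lambda)}=1\ \text{ for all }\lambda\in\mathbb Z^r\Big\}.\tag{1}$$

This torus acts on $\mathbb C^{2n}$ by $(z_i,w_i)\mapsto(t_iz_i,t_i^{-1}w_i)$, so $z_i$ has weight $a_i$ and $w_i$ has weight $-a_i$. The action preserves $\omega=\sum dw_i\wedge dz_i$ and has moment map $\mu=\sum a_iz_iw_i$.

Let $R=\mathbb C[z,w]/(\mu)$ and $M=\operatorname{Spec}R$. For $\alpha\in\mathbb Z^d$, the *toric hyperkähler variety* [HS] is the GIT quotient $Y(A,\alpha)=M/\!\!/_\alpha K$. It has a projective morphism
$$\nu:Y(A,\alpha)\to Y(A,0)=\operatorname{Spec}R^K .$$
The variety $Y(A,0)$ carries the reduced symplectic form $\omega_A$, recalled in §2, and the conical $\mathbb C^*$-action induced by scaling $\mathbb C^{2n}$. We call $\alpha$ *generic* if it lies in no hyperplane spanned by columns of $A$. A *Q-factorial terminalization* is a projective crepant birational morphism from a normal variety with Q-factorial terminal singularities.

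Write $b_i=m_ip_i$, where $m_i$ is a positive integer and $p_i$ is primitive. The *primitivization* $B^\sharp$ of $B$ is obtained by replacing each row $b_i$ with $m_i$ copies of $p_i$. The $b_i$ generate $\operatorname{Hom}(\mathbb Z^r,\mathbb Z)$, because the sequence above splits. Hence so do the $p_i$, and $B^\sharp$ is a split injection. Let $A^\sharp$ be any matrix completing it to an exact sequence
$$0\to\mathbb Z^r\xrightarrow{\,B^\sharp\,}\mathbb Z^N\xrightarrow{\,A^\sharp\,}\mathbb Z^{N-r}\to0,\qquad N=\sum m_i .$$
Objects attached to this sequence are marked with $\sharp$. The coordinates on $\mathbb C^{2N}$ are $z_{ik},w_{ik}$, where $1\le i\le n$ and $1\le k\le m_i$.

**Theorem.**

**(a)** *The diagonal embedding*
$$\delta:\mathbb C^{2n}\to\mathbb C^{2N},\qquad z_{ik}=\frac{z_i}{\sqrt{m_i}},\quad w_{ik}=\frac{w_i}{\sqrt{m_i}},$$
*induces an isomorphism $(Y(A,0),\omega_A)\cong(Y(A^\sharp,0),\omega_{A^\sharp})$ of conical symplectic varieties.*

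**(b)** *For generic $\alpha$, the morphism $Y(A,\alpha)\to Y(A,0)$ is a Q-factorial terminalization if and only if every row of $B$ is primitive.*

*In particular, $Y(A^\sharp,\alpha^\sharp)\to Y(A^\sharp,0)\cong Y(A,0)$ is a Q-factorial terminalization for every generic $\alpha^\sharp$.*

This contains Namikawa's main theorem [N1, Theorem 11].

### Previous work

Namikawa's proof splits one row of $B$ at a time. Each step uses a Smith normal form, builds a new matrix $A'$, verifies its surjectivity and compares two invariant rings. The symplectic forms are then matched using his equivalence theorem for symplectic structures [N2, Theorem 3.1]. Terminality comes from a dimension count for the singular locus, Kaledin's theorem that this locus has even codimension [Ka], and the theorem that a symplectic variety is terminal exactly when this codimension is at least four.

I know of no other written proof of the full statement, but a second route can be assembled from the literature. The ring isomorphism in (a) can be read off, after rescaling generators, from the presentation of abelian Coulomb branches and their identification with toric hyperkähler varieties [BFN, §4]. One must then compare the symplectic structures. For primitive rows, Arbo and Proudfoot prove Q-factoriality and terminality within their theory of zonotopal tilings [AP, Corollary 4.15]. They first prove that their varieties have symplectic singularities and then apply the same codimension-four theorem.

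The ingredients used below have precedents. The monomial basis of §2 is the one in [BFN], and the charts of §4 correspond to the maximal tiles in [AP]. Herbig, Lawler and Seaton [HLS, §3] used a weighted diagonal embedding for a special family of weight matrices, and showed that it induces an isomorphism by means of Seshadri sections. See [HSS] for a general reduction of torus modules to submodules with the same symplectic quotient.

### What is new

The contribution is the proof, together with the explicit form of the isomorphism in (a).

- All rows are split at once, and $A^\sharp$ is never computed. There is no induction or matrix normal form.
- The map $\delta$ preserves the symplectic form exactly and takes a monomial basis to a monomial basis. No equivalence theorem, Poisson bracket computation or Seshadri section is needed.
- Terminality is read directly from equation (1). The structure theory of symplectic singularities and the theory of tilings are not used.

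We also prove normality, birationality and crepancy, so no result about toric hyperkähler varieties is assumed. Beyond basic algebraic geometry, GIT and symplectic reduction for a free action, the proof uses one textbook fact.

**Finite quotients.** *Let $G\subset GL(V)$ be a finite group without pseudo-reflections. Then $V/G$ is normal and Q-factorial* [KM, Lemma 5.16]. *It is terminal if and only if $\operatorname{age}(g)>1$ for all $g\ne1$* (Reid–Tai; see [Ko, Theorem 3.21]). *Here $\operatorname{age}(g)=\sum\theta_k$, where the eigenvalues of $g$ are $e^{2\pi\sqrt{-1}\,\theta_k}$ with $0\le\theta_k<1$.*

## 2. A monomial basis

Let $S=\mathbb C[h_1,\dots,h_r]$. For $u\in\mathbb Z^n$ put
$$x^u=\prod_{u_i>0}z_i^{u_i}\prod_{u_i<0}w_i^{-u_i}.$$

**Lemma 1.** *We have $R=S[z,w]/(z_iw_i-b_i(h))_{1\le i\le n}$. Both $R$ and $R^K$ are free $S$-modules:*
$$R=\bigoplus_{u\in\mathbb Z^n}S\,x^u,\qquad R^K=\bigoplus_{\lambda\in\mathbb Z^r}S\,x^{B\lambda}.$$
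*Both are normal domains.*

*Proof.* The ring $\mathbb C[z,w]$ is free over $P=\mathbb C[z_1w_1,\dots,z_nw_n]$, with basis $\{x^u\}$. The equations $\mu=0$ are linear in the $z_iw_i$ and say that $(z_iw_i)_i$ lies in $\ker A_{\mathbb C}=B(\mathbb C^r)$. Thus $P/(\mu)\cong S$ via $z_iw_i\mapsto b_i(h)$. Base change gives the presentation and the basis of $R$. Since $S$ has weight $0$ and $x^u$ has weight $Au$, we also get the basis of $R^K$.

The element $\Delta=\prod z_iw_i=\prod b_i(h)$ of $S$ is nonzero, so it is not a zero divisor in $R$. Choose $y_i\in\{z_i,w_i\}$ for each $i$. Inverting $y_i$ lets us solve the $i$-th relation for the other variable, so
$$R\ \subset\ R_y:=R[1/(y_1\cdots y_n)]=S[y_1^{\pm1},\dots,y_n^{\pm1}]\ \subset\ R[1/\Delta].$$
These rings are compatibly $\mathbb Z^n$-graded, with $S$ in degree $0$ and $x^u$ in degree $u$. If $y$ includes all variables occurring in $x^u$, the degree $u$ part of $R_y$ is $Sx^u$, which lies in $R$. Hence $R=\bigcap_yR_y$. Each $R_y$ is a normal domain, so $R$ and $R^K$ are normal domains. ∎

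**The reduced form.** Let $M^\circ\subset M$ and $Y^\circ\subset Y(A,0)$ be the dense open sets where $\Delta\ne0$. Then $M^\circ=M\cap(\mathbb C^*)^{2n}$ is smooth, and the quotient map $\pi:M^\circ\to Y^\circ$ is a principal $K$-bundle. The reduced form $\omega_A$ is determined by
$$\pi^*\omega_A=\omega|_{M^\circ}.\tag{2}$$
It extends to a symplectic form on the whole smooth locus of $Y(A,0)$. We reprove this in §4, independently of §3.

## 3. Proof of (a)

In $R$ we have $\delta^*(z_{ik}w_{ik})=z_iw_i/m_i=p_i(h)$. By the presentation in Lemma 1, $\delta$ therefore induces an $S$-algebra homomorphism $\delta^*:R^\sharp\to R$.

For $\lambda\in\mathbb Z^r$, the $i$-th block of $B^\sharp\lambda$ consists of $m_i$ copies of $p_i(\lambda)$, while the $i$-th entry of $B\lambda$ is $m_ip_i(\lambda)$. Hence
$$\delta^*\big(x^{B^\sharp\lambda}\big)=\Big(\prod_i m_i^{-|b_i(\lambda)|/2}\Big)\,x^{B\lambda}.$$
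So $\delta^*$ takes an $S$-basis of $(R^\sharp)^{K^\sharp}$ to an $S$-basis of $R^K$. It thus induces an isomorphism $\varphi:Y(A,0)\to Y(A^\sharp,0)$, which is $\mathbb C^*$-equivariant because $\delta$ is linear.

Finally, $\delta$ maps $M^\circ$ into $(M^\sharp)^\circ$, and
$$\delta^*\omega^\sharp=\sum_i m_i\cdot\frac{dw_i\wedge dz_i}{m_i}=\omega .$$
By (2), $\varphi^*\omega_{A^\sharp}=\omega_A$ on the dense set $Y^\circ$, and hence on the whole smooth locus. ∎

## 4. Proof of (b)

Call $J\subset\{1,\dots,n\}$ a *basis* if $(a_j)_{j\in J}$ is a basis of $\mathbb Q^d$. In that case the projection $K\to(\mathbb C^*)^J$ is surjective, with finite kernel
$$G_J=\{t\in K:\ t_j=1\text{ for all }j\in J\}.$$
Let $V_J\cong\mathbb C^{2r}$ be the vector space with coordinates $(z_i,w_i)_{i\notin J}$. The group $G_J$ acts faithfully on $V_J$ and preserves the symplectic form $\omega_J=\sum_{i\notin J}dw_i\wedge dz_i$.

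**Lemma 2.** *Let $\alpha$ be generic. Then $\nu$ is an isomorphism over $Y^\circ$, and $Y(A,\alpha)$ is covered by Zariski open sets $U_J\cong V_J/G_J$, one for each basis $J$. The rational form $\nu^*\omega_A$ pulls back to $\omega_J$ on $V_J$.*

*Proof.* Given a basis $J$, write $\alpha=\sum_{j\in J}c_ja_j$ with $c_j\in\mathbb Q$. By genericity, every $c_j$ is nonzero. Put $y_j=z_j$ if $c_j>0$ and $y_j=w_j$ if $c_j<0$, and let
$$M_J=\{y_j\ne0\text{ for all }j\in J\}\subset M .$$
For sufficiently divisible $\ell>0$, this is the nonvanishing locus of the monomial $\prod y_j^{\ell|c_j|}$ of weight $\ell\alpha$. So $M_J$ consists of semistable points, and $U_J=M_J/\!\!/K$ is an affine open subset of $Y(A,\alpha)$.

Conversely, at a semistable point $q$, some monomial of weight $\ell\alpha$ with $\ell>0$ is nonzero. Thus $\alpha$ lies in the cone spanned by the weights of the nonzero coordinates of $q$. By Carathéodory's theorem, $\alpha$ is a positive combination of a linearly independent subset of these weights. By genericity this subset has $d$ elements, so $q\in M_J$ for some $J$. Hence the $U_J$ cover $Y(A,\alpha)$. Since $M^\circ\subset M_J$, all of $M^\circ$ is semistable, and so $\nu$ is an isomorphism over $Y^\circ$.

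As $J$ is a basis, the equations $\mu=0$ amount to expressing each $z_jw_j$ with $j\in J$ as a linear combination of the $z_iw_i$ with $i\notin J$. On $M_J$ they simply eliminate the variable paired with each $y_j$. This gives a $K$-equivariant isomorphism
$$M_J\cong(\mathbb C^*)^J\times V_J,$$
where the $y_j$ are the coordinates on the first factor. The group $K$ acts transitively on that factor with stabilizer $G_J$. Restriction to the slice $\{y_j=1\text{ for all }j\in J\}\cong V_J$ therefore identifies $U_J$ with $V_J/G_J$. On the slice $dy_j=0$, so $\omega$ restricts to $\omega_J$. The last assertion now follows from (2). ∎

**Q-factoriality.** Since $M$ is irreducible, so is $Y(A,\alpha)$, and Lemma 2 shows that the projective morphism $\nu$ is birational. An element $t\in G_J$ acts on $V_J$ with eigenvalues $t_i,t_i^{-1}$ for $i\notin J$, so it is never a pseudo-reflection. Each $U_J$, and hence $Y(A,\alpha)$, is normal and Q-factorial.

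**Crepancy.** The map $V_J\to U_J$ is étale outside codimension two. By Lemma 2, $\nu^*\omega_A$ is therefore regular and nondegenerate outside codimension two on $Y(A,\alpha)$. The same holds for $\omega_A$ on $Y(A,0)$, because a proper birational morphism to a normal variety is an isomorphism over the complement of a closed set of codimension at least two.

On a smooth variety, poles and degeneracy of a 2-form occur along divisors. So both forms are symplectic on the whole smooth loci. Their $r$-th exterior powers trivialize the two canonical sheaves and correspond under $\nu$. Hence $\nu$ is crepant.

**Terminality.** A pair of eigenvalues $t_i,t_i^{-1}$ contributes $1$ to the age if $t_i\neq1$, and $0$ otherwise. Thus, for $t\in G_J$,
$$\operatorname{age}(t)=\#\{i:\ t_i\ne1\}.$$
Consider an element $t\in(\mathbb C^*)^n$ whose only coordinate different from $1$ is $t_i$. Since $b_i(\mathbb Z^r)=m_i\mathbb Z$, equation (1) gives
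$$t\in K\iff t_i^{\,m_i}=1.\tag{3}$$
If every $m_i$ equals $1$, then no $G_J$ contains an element of age one. By Reid–Tai, $Y(A,\alpha)$ is terminal.

Conversely, suppose that $m_i>1$. Choose $\lambda$ with $b_i(\lambda)\ne0$. The relation $\sum_k b_k(\lambda)a_k=0$ shows that some basis $J$ avoids $i$. By (3), $G_J$ contains an element of age one, so $U_J$ is not terminal.

This proves (b). The last assertion of the Theorem follows by applying (b) to $A^\sharp$, since the rows of $B^\sharp$ are primitive. ∎

## 5. Crepant resolutions

For completeness we deduce Namikawa's application. As in [N1], its "only if" direction uses the following consequence of [N3, Corollary 25]: if a conical symplectic variety has a projective crepant resolution, then all its Q-factorial terminalizations are smooth. This result plays no role in the proof of the Theorem.

**Corollary** ([N1, Corollary 13]). *The variety $Y(A,0)$ has a projective crepant resolution if and only if $B^\sharp$ is unimodular, that is, all its nonzero $r\times r$ minors are $\pm1$.*

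*Proof.* By (a) we may assume $B=B^\sharp$. Let $\alpha$ be generic, so that $\nu$ is a Q-factorial terminalization. By the result just quoted, it suffices to show that $Y(A,\alpha)$ is smooth exactly when $B$ is unimodular.

Let $I$ be a set of $r$ indices with complement $J$, and let $B_I$ be the square matrix with rows $(b_i)_{i\in I}$. By (1), the kernel of $K\to(\mathbb C^*)^J$ equals the kernel of the homomorphism $(\mathbb C^*)^I\to(\mathbb C^*)^r$ defined by $B_I$. So $J$ is a basis exactly when $\det B_I\ne0$, and then $|G_J|=|\det B_I|$.

As $G_J$ has no pseudo-reflections, the Chevalley–Shephard–Todd theorem shows that $V_J/G_J$ is smooth exactly when $G_J$ is trivial. Lemma 2 completes the proof. ∎
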